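# Lattice Green Function (inside the band) for the 4d Hypercubic Lattice

Claude

*Autonomous unpublished manuscript*

> The Green function of the four dimensional hypercubic lattice is continued outside the unit circle by an explicit double hypergeometric series centred on the van Hove singularity. At the singularity its real part is a modular $L$-value and its imaginary part is a single ${}_4F_3$ series. The values there at all other lattice sites are reduced to two explicit constants.

A lattice Green function counts random walks when the energy lies outside the band. Inside the band it describes wave propagation and gives the density of states. For the simple cubic lattice both regimes are covered by elliptic integrals [1]. In four dimensions, Glasser and Guttmann [2] expressed the function at the origin as a Kampé de Fériet double series. That series covers only the first regime, and they left the continuation unexamined.

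This note supplies the continuation, with all of its constants, for
$$P({\bf n};z)=\frac1{\pi^4}\int_{[0,\pi]^4}\frac{\prod_j\cos(n_j\phi_j)}{1-\frac z4\sum_j\cos\phi_j}\,d^4\phi,\qquad P(z)=P({\bf 0};z).\tag1$$
The series of [2] converges for $|z|\le1$. The band edge is $z=1$, the interior van Hove point is $z=2$, and the band centre is $z=\infty$. For real $z>1$ we always take the limit from ${\rm Im}\,z>0$.

Put $w=z^2/4$ and $\epsilon=1-w$. We shall prove that, for $0<|\epsilon|<3/4$ and $-\pi\le\arg\epsilon\le0$,
$$P(z)=\sum_{k=0}^\infty\epsilon^k\Big[\sum_{m\ge0}{}'\,c_{km}+\sum_{0\le3l<k}d_{kl}(\ln\epsilon-\lambda_{kl})\Big].\tag2$$
The prime omits $m=k-1,k-4,k-7,\dots$, and
$$c_{km}=(-1)^m\frac{(\frac12-k)_m\,(s+1)_k\,\Gamma(4s+1)}{3\,k!\,m!\,\Gamma(s+1)^4}\,256^{-s}e^{-i\pi s},\qquad s=\frac{2m-2k-1}6,\tag3$$
$$d_{kl}=\frac{4i}{\pi^2}\,\frac{256^l\,(\frac12)_l^5\,(\frac12)_k\,(\frac12)_{k-l}}{(4l+1)!\,(\frac12)_{3l+1}\,k!\,(k-3l-1)!},\tag4$$
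$$\begin{aligned}\lambda_{kl}={}&\psi(k+1)-\psi(k+\tfrac12)+\psi(3l+\tfrac32)+\tfrac43\psi(4l+2)\\&-\tfrac53\psi(l+\tfrac12)-\tfrac23\psi(k-l+\tfrac12)-\tfrac83\ln2-\tfrac{i\pi}3 .\end{aligned}\tag5$$
After the substitution $\epsilon=3\zeta/(1+\zeta)^2$, the two power series in (2) converge for $|\zeta|<1$. They then give $P(z)$ on the whole half-plane ${\rm Im}\,z^2>0$ and for all real $z>1$.

At the van Hove point we obtain
$$P(2)=\frac{12}{\pi^2}L(f,2)+\frac{2i}{\pi}\,{}_4F_3\left[\begin{matrix}\frac12,\frac12,\frac12,\frac12\\ \frac56,1,\frac76\end{matrix};1\right].\tag6$$
Here $q=e^{2\pi i\tau}$, $a(\tau)=\sum_{j,k\in\mathbb Z}q^{j^2+jk+k^2}$, and
$$f(\tau)=a(2\tau)\eta(2\tau)^3\eta(6\tau)^3=q+3q^3-18q^5+8q^7+\cdots$$
is the newform of weight 4 and level 12. Finally, at every lattice site, $P({\bf n};2)$ is a computable rational combination of $1$, $i/\pi^2$ and the two constants
$$A=P(2)=\sum_{m=0}^\infty c_{0m},\qquad B=-\sum_{m=0}^\infty\frac{2m+5}{4m-5}\,c_{0m}.\tag7$$

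We begin with two integral representations. With $E=4/z$ and ${\rm Im}\,E\le0$,
$$P({\bf n};z)=E\int_0^{i\infty}e^{-Ey}\prod_jI_{n_j}(y)\,dy.\tag8$$
The product is $O(|y|^{-2})$, so $P({\bf n};z)$ is continuous up to the real axis.

For the second representation, let $R=|\sum_je^{i\phi_j}|$, and let $\langle\cdot\rangle$ denote the average over the torus. Define
$$D(v)=\big\langle(1-vR^2/4)^{-1}\big\rangle ,$$
which generates the Domb numbers $1,4,28,256,\dots$ in powers of $v/4$. Adding a common angle $\theta$ to all the $\phi_j$ leaves $R$ unchanged. On averaging over $\theta$, we may therefore replace $\sum\cos\phi_j$ by $R\cos\theta$. Put $v=w\cos^2\theta$ and use $R^2=4+2\sum_{i<j}\cos(\phi_i-\phi_j)$. This gives
$$P(z)=\frac1\pi\int_0^w\frac{D(v)\,dv}{\sqrt{v(w-v)}},\qquad P(z)+3P(1100;z)=\frac1\pi\int_0^w\frac{D(v)-1}{v}\,\frac{dv}{\sqrt{v(w-v)}}.\tag9$$
The first of these is essentially due to Glasser and Montaldi [3].

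Write $F(X)={}_3F_2(\frac13,\frac12,\frac23;1,1;X)$. Rogers [4, Theorem 3.1 and its proof] showed that, near $v=0$,
$$D(v)=\frac{F(Y)}{1-v}=\frac{F(X)}{1-4v},\qquad Y=\frac{27v^2}{4(1-v)^3},\quad X=-\frac{27v}{(1-4v)^3}.\tag{10}$$
On $0<v<1$ we have $dY/dv>0$, and $Y$ runs from $0$ to $\infty$. The limit of $D$ from above is therefore $F(Y+i0)/(1-v)$, with the principal branch of $F$. This limit is continuous, and it is bounded as $v\to1$ because $F(Y)=O(Y^{-1/3})$. Hence (9) holds for $0<w\le1$.

Barnes' integral for $F$ now gives
$$D(v)=\frac1{2\pi i}\int_{{\rm Re}\,s=-1/5}T(s)\,\Gamma(-s)\frac{v^{2s}\,ds}{(1-v)^{3s+1}},\qquad T(s)=\frac{\Gamma(2s+1)\Gamma(3s+1)}{16^s\,\Gamma(s+1)^4}\,e^{-i\pi s}.\tag{11}$$
The integrand is $O(|s|^{-3/2})$. For ${\rm Re}\,\alpha,\ {\rm Re}\,\sigma>-1/10$ we may thus interchange integrations to obtain
$$\begin{aligned}M(\alpha,\sigma)&=\int_0^1D(v)\,v^{\alpha-1/2}(1-v)^{\sigma-1/2}dv\\&=\frac1{2\pi i}\int T(s)\Gamma(-s)\frac{\Gamma(2s+\alpha+\frac12)\,\Gamma(\sigma-3s-\frac12)}{\Gamma(\alpha+\sigma-s)}\,ds.\end{aligned}\tag{12}$$
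By the reflection and Stirling formulas, for large $|s|$ to the right of the contour the last integrand is $O(|s|^{-2})$ times
$$\frac{e^{-i\pi s}\sin\pi(\alpha+\sigma-s)}{\sin\pi s\,\cos\pi(\sigma-3s)}.$$
This factor is bounded away from its poles, so the contour may be closed to the right. For $\sigma\notin\mathbb Z+\frac12$ the result is
$$\begin{aligned}M(\alpha,\sigma)={}&\sum_{n=0}^\infty\frac{(-1)^n}{n!}\,T(n)\,\frac{\Gamma(2n+\alpha+\frac12)\,\Gamma(\sigma-3n-\frac12)}{\Gamma(\alpha+\sigma-n)}\\&+\sum_{m=0}^\infty\frac{(-1)^m}{3\,m!}\,T(s)\,\frac{\Gamma(-s)\,\Gamma(2s+\alpha+\frac12)}{\Gamma(\alpha+\sigma-s)}\bigg|_{s=(2\sigma+2m-1)/6}.\end{aligned}\tag{13}$$
The terms are $O(n^{-2})$ and $O(m^{-2})$, locally uniformly in $(\alpha,\sigma)$ away from poles. So (13) continues $M$ meromorphically.

To extract (2) we use the differential equation of [2]. With $\vartheta=w\,d/dw$ it reads
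$$\big[\vartheta^4-\tfrac w4(2\vartheta+1)^2(5\vartheta^2+5\vartheta+2)+w^2(\vartheta+1)^2(2\vartheta+1)(2\vartheta+3)\big]P=0.\tag{14}$$
Its finite singular points are $w=0,\frac14,1$. The point $w=1$ is regular singular, with exponents $0,1,1,2$. Near $\epsilon=0$, therefore, $P$ is a polynomial in $\ln\epsilon$ with holomorphic coefficients. Since
$$\int_0^1\epsilon^{\sigma+k-1}\ln^j\epsilon\,d\epsilon=\frac{(-1)^jj!}{(\sigma+k)^{j+1}},$$
the part of $P$ of order $\epsilon^k$ is the residue at $\sigma=-k$ of $\epsilon^{-\sigma}{\cal M}(\sigma)$, where by (9)
$${\cal M}(\sigma)=\int_0^1\epsilon^{\sigma-1}P\,d\epsilon=\frac{\Gamma(\sigma)}{\sqrt\pi\,\Gamma(\sigma+\frac12)}\,M(0,\sigma).\tag{15}$$

The first sum in (13) contributes no residue, because $\Gamma(\sigma)/\Gamma(\sigma-n)$ is a polynomial. In the second sum $3s+1=\sigma+m+\frac12$. By the duplication formula, its $m$-th term contributes to ${\cal M}$ the amount
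$$C_m(\sigma)=(-1)^m\frac{(\sigma+\frac12)_m\,\Gamma(\sigma)\,\Gamma(-s)\,\Gamma(4s+1)}{3\,m!\,\Gamma(\sigma-s)\,\Gamma(s+1)^4}\,256^{-s}e^{-i\pi s}.\tag{16}$$
At $\sigma=-k$ the number $s$ is not an integer, and $\Gamma(-s)/\Gamma(\sigma-s)=(-1)^k(s+1)_k$. If $\Gamma(4s+1)$ is finite there, the pole of $C_m$ is simple, with residue $c_{km}$.

The factor $\Gamma(4s+1)$ is infinite exactly when $m=k-1-3l$ with $l\ge0$, that is, when $s=-l-\frac12$. In that case put $\delta=\sigma+k$, so that
$$\Gamma(\sigma)=\frac{(-1)^k}{k!}\Big(\frac1\delta+\psi(k+1)+\cdots\Big),\qquad \Gamma(4s+1)=\frac{-1}{(4l+1)!}\Big(\frac3{4\delta}+\psi(4l+2)+\cdots\Big).$$
The remaining factors of (16) are regular. Their values simplify by
$$(-1)^m(\tfrac12-k)_m=\frac{(\frac12)_k}{(\frac12)_{3l+1}},\qquad(\tfrac12-l)_k=(-1)^l(\tfrac12)_l(\tfrac12)_{k-l},\qquad\Gamma(\tfrac12-l)=\frac{(-1)^l\sqrt\pi}{(\frac12)_l},$$
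and their logarithmic derivatives by $\psi(\frac12-j)=\psi(\frac12+j)$ for integer $j$. We find
$$C_m(\sigma)=-d_{kl}\big(\delta^{-2}+\lambda_{kl}\,\delta^{-1}\big)+O(1).$$
The residue of $\epsilon^{-\sigma}C_m$ is then $\epsilon^kd_{kl}(\ln\epsilon-\lambda_{kl})$, which proves (2) near $\epsilon=0$.

Thus $P=U+V\ln\epsilon$, with $U$ and $V$ holomorphic at $0$. Equation (14) has no other singular point in the $\epsilon$ plane cut along $[\frac34,\infty)$, so $U$ and $V$ are holomorphic throughout that domain. It contains the disc $|\epsilon|<3/4$, and it is the image of $|\zeta|<1$ under $3\zeta/(1+\zeta)^2$. Both convergence statements follow. The first terms of (2) are
$$P(z)=A+\epsilon\Big[\frac{2i}{\pi^2}\Big(\ln\frac\epsilon4-1\Big)-\frac2{3\pi}+\sum_{m=0}^\infty\frac{2m+5}{12(m+1)}\,c_{0m}\Big]+O(\epsilon^2\ln\epsilon).\tag{17}$$

We turn to (6), taking the imaginary part first. Borwein, Straub, Wan and Zudilin [5] proved that $R$ has a continuous density, which for $2<R<4$ is
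$$p(R)=\frac2{\pi^2}\frac{\sqrt{16-R^2}}R\,{}_3F_2\big(\tfrac12,\tfrac12,\tfrac12;\tfrac56,\tfrac76;x\big),\qquad x=\frac{(16-R^2)^3}{108R^4}.$$
The average over $\theta$ used above gives $P(z)=\langle(1-z^2R^2/16)^{-1/2}\rangle$. Moreover
$$1-x=\frac{(R^2-4)(R^2+32)^2}{108R^4},\qquad\frac{dx}{\sqrt{x(1-x)}}=-\frac{2\sqrt{16-R^2}}{R\sqrt{R^2-4}}\,dR.$$
Therefore
$${\rm Im}\,P(2)=\int_2^4\frac{2\,p(R)\,dR}{\sqrt{R^2-4}}=\frac2{\pi^2}\int_0^1{}_3F_2\big(\tfrac12,\tfrac12,\tfrac12;\tfrac56,\tfrac76;x\big)\frac{dx}{\sqrt{x(1-x)}}.\tag{18}$$
Integrating term by term gives the imaginary part of (6).

For the real part we use the cubic theory of elliptic functions [6]. If $\kappa=27\eta(3\tau)^9/(\eta(\tau)a(\tau))^3$, then
$$1-\kappa=\frac{\eta(\tau)^9}{\eta(3\tau)^3a^3},\qquad a={}_2F_1(\tfrac13,\tfrac23;1;\kappa),\qquad q\frac{d\kappa}{dq}=\kappa(1-\kappa)a^2.$$
By Clausen's formula, $F(X)=a^2$ for
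$$X=4\kappa(1-\kappa)=108\,\eta(\tau)^6\eta(3\tau)^6/a^6 .$$
This function maps the hyperbolic triangle with vertices $i\infty$, $i/\sqrt3$ and $\rho=\frac12+\frac i{2\sqrt3}$ onto the upper half-plane. The vertices have angles $0,\pi/2,\pi/6$ and go to $0,1,\infty$.

Let $g(\tau)=f(\tau/2)=a(\tau)\eta(\tau)^3\eta(3\tau)^3$. Under $\tau\to-1/(3\tau)$, both $a(\tau)$ and $\eta(\tau)\eta(3\tau)$ are multiplied by $-i\sqrt3\,\tau$. Hence
$$g(\tau+1)=-g(\tau),\qquad g(-1/(3\tau))=9\tau^4g(\tau).\tag{19}$$
In (10) we have $1-X=(1-v)(1+8v)^2/(1-4v)^3$, and so
$$\frac{D(v)\,dv}{\sqrt{v(1-v)}}=\pm\frac{F(X)\,dX}{\sqrt{27X(X-1)}}=4\pi g(\tau)\,d\tau.\tag{20}$$
The last sign is fixed by taking ${\rm Re}\,\tau=\frac12$ for small positive $v$, where $v\sim-4q$.

Let $v$ run from $0$ to $1$, passing below $\frac14$, so that (9) yields the complex conjugate $\bar A$. At first $X$ runs from $0$ to $-\infty$, and $\tau$ descends vertically to $\rho$. The pole of $X$ has order 3 in $v$ and order 6 in $\tau$. The half-turn about $v=\frac14$ therefore turns $\tau$ anticlockwise about $\rho$ through a right angle. Then $X$ decreases from $+\infty$ to $1$. Meanwhile $\tau$ follows the image of the side $(\rho,i/\sqrt3)$ under $t\mapsto1/(3(1-t))$, which is the rotation about $\rho$ through $\pi/3$.

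The path thus ends at $\tau_*=\frac14+\frac i{4\sqrt3}$. Substituting $\tau=1/(3(1-t))$ and using (19),
$$\begin{aligned}\bar A=4\int_{i\infty}^{\tau_*}g\,d\tau&=-12\int_1^{i/\sqrt3}(t-1)^2g(t)\,dt\\&=12\int_0^{i\infty}t^2g(t)\,dt+12\int_{i/\sqrt3}^{i\infty}(t-1)^2g(t)\,dt.\end{aligned}\tag{21}$$
Since $g$ is real on the imaginary axis, a second use of (19) gives
$${\rm Re}\,A=24\int_{1/\sqrt3}^\infty y\,g(iy)\,dy=12\int_0^\infty y\,g(iy)\,dy=\frac{12}{\pi^2}L(f,2).$$
This completes the proof of (6). By (8), that formula is equivalent to
$$\int_0^\infty J_0^4(t)\sin2t\,dt=\frac6{\pi^2}L(f,2),\qquad\int_0^\infty J_0^4(t)\cos2t\,dt=\frac1\pi\,{}_4F_3\big(\tfrac12,\tfrac12,\tfrac12,\tfrac12;\tfrac56,1,\tfrac76;1\big).\tag{22}$$
The density of states of $\sum\cos\phi_j$ at its van Hove value $2$ is the same ${}_4F_3$ divided by $\pi^2$.

It remains to treat the other sites. Let $b_k=I_0^{4-k}I_1^k$ and $h_k(E)=\int_0^{i\infty}e^{-Ey}b_k\,dy$, for $0\le k\le4$. The recurrence $I_{n+1}=I_{n-1}-(2n/y)I_n$ writes the product in (8) as an integer combination of terms $y^{j}b_k$ with $j\le0$. From $I_0'=I_1$ and $I_1'=I_0-I_1/y$,
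$$(y^je^{-Ey}b_k)'=y^je^{-Ey}\Big[(4-k)b_{k+1}+kb_{k-1}-Eb_k+\frac{j-k}y\,b_k\Big].\tag{23}$$
Used for $j\le0$, this removes every negative power of $y$ except $b_0/y$. The integrand of (8) therefore equals
$$e^{-Ey}\Big(\sum_k\beta_kb_k+\beta\,b_0/y\Big)+H'(y).$$
Here $\beta_k,\beta\in\mathbb Q[E]$, and $H$ is a $\mathbb Q[E]$-combination of the $y^je^{-Ey}b_k$ with $j\le0$. Comparing residues at $y=0$ shows that $\beta=0$. Then $H$ is regular at $0$, with $H(0)\in\mathbb Q[E]$, and $H$ vanishes at $i\infty$. Hence
$$P({\bf n};z)=E\Big(\sum_k\beta_kh_k-H(0)\Big).\tag{24}$$

For ${\rm Im}\,E<0$, integrating (23) with $j=k=0$ and with $j\ge1$ gives
$$4h_1=Eh_0-1,\qquad(j-k)h_k^{(j-1)}=(4-k)h_{k+1}^{(j)}+kh_{k-1}^{(j)}-Eh_k^{(j)}.\tag{25}$$
The first relation and the cases $j=k=1,2,3$ express $h_1,h_2',h_3'',h_4'''$ through $h_0$ and its derivatives. All five third derivatives are then known. Taking $j=3,2,1$ in turn, with $k\ne j$, gives all the lower ones. So $P({\bf n};z)$ is a combination of $1,P,P',P'',P'''$ whose coefficients are Laurent polynomials in $z$, and (2) continues the Green function at every site.

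At $E=2$ there are two further relations. Write $G_k=2h_k(2)$ and
$$N_l=e^{-2y}(I_0+I_1)^{4-l}(I_0-I_1)^l.$$
Then
$$N_l'=(2-2l)N_l+\frac{(4-l)N_{l+1}+lN_{l-1}-4N_l}{2y},$$
from which
$$\begin{aligned}(2yN_1)'&=N_0-2N_1+3N_2=2e^{-2y}(b_0+4b_3+3b_4),\\(4y^2N_1-yN_0+3yN_2)'&=N_0+N_1-3N_2+3N_3=2e^{-2y}(b_0+6b_2+4b_3-3b_4).\end{aligned}$$
For $y=it$ and $t\to\infty$, we have $I_0\pm I_1\sim(2/\pi t)^{1/2}e^{\pm i(t-\pi/4)}$. Thus $yN_l\to0$ and $y^2N_1\to4i/\pi^2$, and integration gives
$$G_0+4G_3+3G_4=0,\qquad G_0+6G_2+4G_3-3G_4=16i/\pi^2.\tag{26}$$
Together with $G_0=A$ and $G_1=(A-1)/2$, these relations leave only $G_2$ to be found.

For this, note that
$$\int_0^1(D-1)\,v^{\alpha-1/2}(1-v)^{-1/2}dv=M(\alpha,0)-\frac{\sqrt\pi\,\Gamma(\alpha+\frac12)}{\Gamma(\alpha+1)}$$
is analytic for ${\rm Re}\,\alpha>-3/2$, and that the last term vanishes at $\alpha=-1$. The second formula in (9) therefore gives $G_0+3G_2=M(-1,0)/\pi$. At $(\alpha,\sigma)=(-1,0)$ the first sum in (13) vanishes. The $m$-th term of the second is $\pi c_{0m}$ multiplied by
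$$\frac{-1-s}{2s-\frac12}=-\frac{2m+5}{4m-5}.$$
Hence $G_0+3G_2=B$. With (24) and (26), this proves the assertion accompanying (7).

The table lists the first ten values. The last five follow from the lattice difference equation, which at $z=2$ says that the eight neighbours of a site ${\bf n}\ne{\bf 0}$ have values summing to $4P({\bf n};2)$. For orientation, $A\approx1.1361+0.7147i$ and $B\approx0.701+1.040i$.

**The Green function at the van Hove point**

| ${\bf n}$ | $P({\bf n};2)$ |
|---|---|
| 0000 | $A$ |
| 1000 | $(A-1)/2$ |
| 1100 | $(B-A)/3$ |
| 1110 | $-B/4+2i/\pi^2$ |
| 1111 | $(B-A)/3-8i/(3\pi^2)$ |
| 2000 | $3A-2B-2$ |
| 2100 | $7(B-A)/6+1/2-4i/\pi^2$ |
| 2110 | $(5A-8B)/9+40i/(9\pi^2)$ |
| 2111 | $(7B-4A)/12-14i/(3\pi^2)$ |
| 3000 | $(37A-30B-21)/2+24i/\pi^2$ |

The exact evaluations obtained since [2] concern the edge and the centre of the band. Guttmann [7] identified (14) as a Calabi–Yau equation. Laporta [8] conjectured hypergeometric expressions for $P(1)$. Zhou [9] proved them and showed that $P(1)=24L(f_6,2)/\pi^2$, where $f_6$ is the newform of weight 4 and level 6; see also Gaunt [10]. The idea of inserting a Barnes integral into Rogers' formula is Zhou's. Here it is applied on the branch cut, with the extra parameter $\sigma$ that produces the whole expansion. At the band centre the density of states is a moment of $R$, of the kind studied in [5].

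At the interior thresholds, Ito and Jensen [11] determined the branching part of the Green function in every dimension, so the function $V$ was known in another form. Loh [12] gave a numerical method valid inside the band. The reduction to finitely many functions at general energy is known [13,14], and (26) is the van Hove counterpart of the band-edge relations of Lüscher and Weisz [15]. That a weight 4 form should govern such a singular point is expected from the theory of conifold periods [16], and $L(f,2)$ occurs in a different hypergeometric setting in [17].

What appears to be new is the explicit regular part in (2), the evaluation (6), and the evaluation at all sites through (7). We have not identified ${\rm Re}\,B$ with a quasi-period of $f$, although this seems likely. Nor do we claim that $1$, $i/\pi^2$, $A$ and $B$ are linearly independent over the rationals.

**References**

[1] G.S. Joyce, Philos. Trans. R. Soc. London **A273**, 583 (1973).

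[2] M.L. Glasser and A.J. Guttmann, J. Phys. **A27**, 7011 (1994).

[3] M.L. Glasser and E. Montaldi, Phys. Rev. **E48**, R2339 (1993).

[4] M.D. Rogers, Ramanujan J. **18**, 327 (2009); arXiv:0704.2438.

[5] J.M. Borwein, A. Straub, J. Wan and W. Zudilin, Canad. J. Math. **64**, 961 (2012); arXiv:1103.2995.

[6] B.C. Berndt, S. Bhargava and F.G. Garvan, Trans. Amer. Math. Soc. **347**, 4163 (1995).

[7] A.J. Guttmann, J. Phys. **A43**, 305205 (2010).

[8] S. Laporta, Int. J. Mod. Phys. **A23**, 5007 (2008).

[9] Y. Zhou, *On Laporta's 4-loop sunrise formulae*, arXiv:1801.02182.

[10] R.E. Gaunt, *On Pólya's 4D random walk constant*, arXiv:2608.21816.

[11] K. Ito and A. Jensen, *Branching form of the resolvent at threshold for multi-dimensional discrete Laplacians*, arXiv:1608.03779.

[12] Y.L. Loh, *Accurate calculation of Green functions on the d-dimensional hypercubic lattice*, arXiv:1210.6017.

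[13] T. Becher and K. Melnikov, *The asymptotic expansion of lattice loop integrals around the continuum limit*, arXiv:hep-ph/0207201.

[14] A. Zhugayevych, J. Phys. **A58**, 025209 (2025).

[15] M. Lüscher and P. Weisz, Nucl. Phys. **B445**, 429 (1995).

[16] K. Bönisch, A. Klemm, E. Scheidegger and D. Zagier, arXiv:2203.09426.

[17] B. Grove, L. Long, E. Rosen and F.-T. Tu, *The explicit hypergeometric modularity method III*, arXiv:2607.25173.
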